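\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[Cores and hook lengths by monotonicity]
{Core sizes and hook lengths in random partitions by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $t \geq 2$. Ayyer and Sinha proved that the hook length of a uniformly random cell in a uniformly random partition of $n$ is asymptotically equidistributed modulo $t$. We give a one-page proof that uses neither cores nor any asymptotic formula. It rests on the fact that the probability of hook length $h$, divided by $h$, is nonincreasing in $h$, and it gives the error bound $2(1+\log n)/\sqrt{n}$ for all $n$ and $t$. We also give short proofs of the other two theorems of their paper: the asymptotic count of $t$-cores, and the gamma limit law for the size of the $t$-core, first obtained by Lulov and Pittel. The theorems of Hardy--Ramanujan and Meinardus are not needed.
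\end{abstract}

\maketitle

\section{Introduction and statement of results}

Hook lengths and cores of partitions carry basic information about the representations of the symmetric group $S_n$. The hook lengths of a partition $\lambda$ of $n$ determine the dimension of the corresponding irreducible representation. For $t$ prime, the {\em $t$-core} $\core_t(\lambda)$ determines its $t$-block~\cite{JK}. The definitions are recalled in Section~\ref{sec:prelim}. Ayyer and Sinha~\cite{AS} proved three theorems on these objects for large $n$, each building on the one before. Our main aim is a direct proof of the last, Theorem~\ref{thm:hook} below, which they call their main theorem. We prove the first two as well.

Write $c_t(n)$ for the number of $t$-cores of size $n$, and $C_t(n)$ for the number of distinct values of $\core_t(\lambda)$ as $\lambda$ runs over the partitions of $n$.

\begin{theorem}[{\cite[Theorem 1.1]{AS}}]
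\label{thm:sum}
For fixed $t \geq 2$,
\[
C_t(n)= \frac{(2\pi)^{(t-1)/2}}{t^{(t+2)/2}\,\Gamma(\frac{t+1}{2})}
\left( n+\frac{t^2-1}{24} \right)^{(t-1)/2} + O(n^{(t-2)/2}).
\]
\end{theorem}

\begin{cor}
\label{cor:numcore}
For fixed $t \geq 2$, we have $c_t(n) = O(n^{(t-2)/2})$.
\end{cor}

These are proved in Section~\ref{sec:asymp}. The argument there is the lattice point count of~\cite{AS}, shortened by working with a single coset of a lattice.

Next, let $Y_n = |\core_t(\lambda)|$, where $\lambda$ is chosen uniformly among the partitions of $n$.

\begin{theorem}[{\cite[Theorem 2]{LP}, \cite[Theorem 1.4]{AS}}]
\label{thm:conv}
For fixed $t \geq 2$, put $\alpha = (t-1)/2$ and $\beta = \pi/\sqrt{6}$. If $\varphi : [0,\infty) \to \R$ is continuous and grows at most polynomially, then
\[
\lim_{n \to \infty} \E\, \varphi\left(\frac{Y_n}{\sqrt{n}}\right)
= \frac{\beta^\alpha}{\Gamma(\alpha)} \int_0^\infty \varphi(y)\, y^{\alpha-1} e^{-\beta y}\, dy .
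\]
In particular, $Y_n/\sqrt{n}$ tends to the gamma distribution with shape $\alpha$ and rate $\beta$, both weakly and in all moments.
\end{theorem}

Taking $\varphi(y) = y$ gives the mean.

\begin{cor}
\label{cor:mean}
For fixed $t \geq 2$, we have $\E\, Y_n \sim (t-1)\sqrt{6n}/(2\pi)$.
\end{cor}

\begin{rem}
The proofs in~\cite{LP} and~\cite{AS} both rely on the Hardy--Ramanujan formula; see the discussion in~\cite[Section 1]{Ro}. The one in~\cite{AS} also uses Meinardus' theorem with its error term and Anderson's circle method bound for $c_t(n)$, with separate arguments for $t=2$ and $t=3$. Griffin, Ono and Tsai~\cite{GOT} obtain an equivalent limit law for $t \geq 4$ by the saddle point method. Our proof, in Section~\ref{sec:distrib}, needs only the limit of a ratio of counting functions, and we read this limit off a recurrence.
\end{rem}

Finally, choose a partition of $n$ uniformly, then choose one of its $n$ cells uniformly, and let $X_n$ be the hook length of that cell. The main result is the following quantitative form of~\cite[Theorem 1.6]{AS}.

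\begin{theorem}
\label{thm:hook}
For all integers $n \geq 1$, $t \geq 2$ and $i$,
\[
\left| \Prob(X_n \equiv i \bmod t) - \frac{1}{t} \right|
\leq \E\left(\frac{1}{X_n}\right) \leq \frac{2(1+\log n)}{\sqrt{n}}.
\]
In particular, every residue class modulo $t$ has limiting probability $1/t$.
\end{theorem}

\begin{rem}
The proof in~\cite{AS} passes through Theorems~\ref{thm:sum} and~\ref{thm:conv}, an action of $S_t$ on $t$-quotients, and a smoothing operation on Young diagrams. For fixed $t$, it gives the error $O(n^{-1/4})$ for a general class. For the class $0$, and for the union of the classes $i$ and $-i$, that paper has the error $O(n^{-1/2})$, which is better than ours by a logarithm.
\end{rem}

Theorem~\ref{thm:hook} is proved in Section~\ref{sec:hooks}, which can be read immediately after Sections~\ref{sec:basics} and~\ref{sec:abacus}. The material on cores in Section~\ref{sec:core-quo} is needed only for Theorems~\ref{thm:sum} and~\ref{thm:conv}.

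\medskip
{\bf Related work}: The starting point for Theorem~\ref{thm:hook} is a known count of the hooks of a given length, due to Bessenrodt~\cite{Be} and to Bacher and Manivel~\cite{BM}. We include its short proof. Mutafchiev~\cite{Mu} combined a form of this count with the saddle point method to find the limit law of $X_n/\sqrt{n}$, which does not detect residues. Bringmann, Nazaroglu and van Ittersum~\cite{BNI} use the count to transfer their asymptotics for parts in residue classes to hook lengths $h$ weighted by $1/h$. What we add is the observation that a monotonicity visible in the count already forces equidistribution. Males~\cite{Ma} states an equidistribution theorem for hooks, obtained by the circle method. The generating function used there records how many hooks of one fixed length a partition has, which is a different statistic from $X_n$.

In Section~\ref{sec:distrib} we use the analogue for tuples of the recurrence on which Erd\H{o}s~\cite{Er} based his elementary treatment of the partition function. The gamma law then arises as the squared length of a Gaussian vector. Rostam~\cite{Ro} takes this point of view for the Plancherel measure.

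\section{Preliminaries}
\label{sec:prelim}

Everything in this section is classical; see~\cite[Section 2.7]{JK} and~\cite{GKS}.

\subsection{Basics}
\label{sec:basics}

A {\em partition} $\lambda = (\lambda_1 \geq \lambda_2 \geq \cdots)$ is a sequence of nonnegative integers with finite sum $|\lambda|$. We write $\lambda \vdash n$ if $|\lambda| = n$. Let $\Par$ be the set of all partitions and $p(n)$ the number of partitions of $n$, with $p(0)=1$ and $p(n) = 0$ for $n<0$. Adding a part equal to $1$ is an injection, so $p$ is nondecreasing on $\Z$.

The {\em Young diagram} of $\lambda$ consists of the {\em cells} $(i,j)$ with $1 \leq j \leq \lambda_i$, arranged like the entries of a matrix. If a cell $c$ has $a$ cells to its right and $l$ cells below it, its {\em hook length} is $h_c = a+l+1$. Hook lengths strictly decrease along each row and down each column. The {\em rim hook} of $c$ is the strip of $h_c$ boundary cells running from the bottom of its column to the end of its row.

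\subsection{Abacus representation}
\label{sec:abacus}

\begin{defn}
An {\em abacus} is a sequence $w = (w_s)_{s \in \Z}$ of $0$'s and $1$'s that equals $1$ far enough to the left and $0$ far enough to the right.
\end{defn}

Let $s_1 > s_2 > \cdots$ be the positions of the $1$'s. The sequence $s_k + k$ is nonincreasing and eventually constant. Hence $s_k = \lambda_k - k + q$ for a unique partition $\lambda$ and a unique integer $q$, called the {\em charge}. This identifies abaci with $\Par \times \Z$. By the abacus of a partition we mean the one with charge $0$.

Let $w^\circ_s$ be $1$ for $s<0$ and $0$ for $s \geq 0$. Then
\begin{equation}
\label{eq:charge-size}
\sum_{s \in \Z} (w_s - w^\circ_s) = q,
\qquad
\sum_{s \in \Z} s\,(w_s - w^\circ_s) = |\lambda| + \frac{q(q-1)}{2}.
\end{equation}
Both identities are clear for the empty partition, whose $1$'s occupy the positions $s<q$. Moving the $k$'th $1$ to the right by $\lambda_k$ preserves the first sum and adds $\lambda_k$ to the second.

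\begin{prop}
\label{prop:hooks}
Let $w$ be the abacus of $\lambda$ and let $h \geq 1$. The cells of $\lambda$ with hook length $h$ correspond bijectively to the positions $s$ with $(w_s, w_{s+h}) = (0,1)$. Swapping these two entries removes the rim hook of the cell.
\end{prop}

\begin{proof}
Reading $0$ as a step east and $1$ as a step north traces the boundary of the diagram. A cell is specified by the east step under its column and the later north step at the end of its row. From the first of these steps to the second, inclusive, there are $a+1$ east steps and $l+1$ north steps. Their positions therefore differ by $a+l+1$. Swapping them moves the path between them one unit north and one unit west, which cuts off the rim hook.
\end{proof}

\subsection{Cores and quotients}
\label{sec:core-quo}

The {\em $t$-core} of $\lambda$ is what remains after rim hooks of size $t$ have been removed until none is left. Define
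\[
H = \Big\{ x \in \R^t \;\Big|\; \sum_{i=0}^{t-1} x_i = 0 \Big\},
\qquad \Lambda = H \cap \Z^t,
\qquad F(q) = \frac{t}{2} \sum_{i=0}^{t-1} q_i^2 + \sum_{i=0}^{t-1} i q_i .
\]
The next statement combines the core--quotient decomposition with the parametrization of cores by Garvan, Kim and Stanton~\cite{GKS}.

\begin{prop}
\label{prop:division}
There is a bijection $\lambda \mapsto (q; \lambda^0, \dots, \lambda^{t-1})$ from $\Par$ to $\Lambda \times \Par^t$ such that
\[
|\lambda| = F(q) + t \sum_{i=0}^{t-1} |\lambda^i|,
\]
and $\core_t(\lambda)$ corresponds to $(q; \emptyset, \dots, \emptyset)$. Thus the $t$-cores are indexed by $q \in \Lambda$, and the core indexed by $q$ has size $F(q)$.
\end{prop}

\begin{proof}
An abacus $w$ is the same thing as a $t$-tuple of abaci $(w_{tk+i})_{k \in \Z}$, $0 \leq i < t$, called its {\em runners}. Let the $i$'th runner have partition $\lambda^i$ and charge $q_i$. Every runner of $w^\circ$ equals $w^\circ$. So by \eqref{eq:charge-size}, $w$ has charge $0$ exactly when $q \in \Lambda$, and in that case its partition has size
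\[
\sum_{i=0}^{t-1} \left( t|\lambda^i| + t\,\frac{q_i(q_i-1)}{2} + i q_i \right)
= F(q) + t \sum_{i=0}^{t-1} |\lambda^i| .
\]
By Proposition~\ref{prop:hooks}, removing a rim hook of size $t$ changes adjacent entries $01$ of one runner to $10$. This preserves $q$, and it is possible unless every $\lambda^i$ is empty.
\end{proof}

\begin{example}
The abacus of $\lambda = (4,2,1)$ has its $1$'s at the positions $3, 0, -2, -4, -5, \dots$. For $t=3$ we get $q = (1,0,-1)$ and $(\lambda^0,\lambda^1,\lambda^2) = ((1,1),\emptyset,\emptyset)$. The $3$-core has size $F(q) = 1$, and $7 = 1 + 3 \cdot 2$.
\end{example}

\section{Counting $t$-cores}
\label{sec:asymp}

In this section and the next, constants may depend on $t$. Let $v \in H$ have coordinates $v_i = (t-1-2i)/(2t)$. Completing the square gives, for $q \in H$,
\[
F(q) = Q(q-v), \qquad \text{where} \quad Q(z) = \frac{t}{2}\|z\|^2 - \frac{t^2-1}{24}.
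\]
The cores whose size is congruent to $n$ modulo $t$ are therefore indexed by the points $z$ of
\[
L_n = \{ q - v \mid q \in \Lambda, \ F(q) \equiv n \bmod t \},
\]
and their sizes are the numbers $Q(z)$.

\begin{lem}
\label{lem:round}
There are a constant $R$, independent of $n$, and maps $z_n : H \to L_n$ with $\|z_n(x) - x\| \leq R$, such that for every finitely supported function $g$ on $L_n$,
\[
\sum_{z \in L_n} g(z) = t^{-3/2} \int_H g(z_n(x))\, dx .
\]
\end{lem}

\begin{proof}
The basis $e_1 - e_0, \dots, e_{t-1} - e_0$ of $\Lambda$ has Gram matrix $I+J$, where $J$ is the all-ones matrix. Its determinant is $t$, so $\Lambda$ has covolume $\sqrt{t}$ in $H$. For $q \in \Lambda$ the integer $\sum q_i^2$ is even, so $F(q) \equiv \sum i q_i \pmod t$. Thus $F$ induces a homomorphism $\Lambda \to \Z/t\Z$, which is onto since $e_1 - e_0 \mapsto 1$. Every $L_n$ is a translate of its kernel, a lattice of covolume $t^{3/2}$. Fix a half-open fundamental parallelepiped $D$ of the kernel, and let $z_n(x)$ be the unique $z \in L_n$ with $x \in z + D$.
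\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum} and Corollary~\ref{cor:numcore}]
By Proposition~\ref{prop:division}, $C_t(n)$ is the number of cores with size in $\{n, n-t, n-2t, \dots\}$. This is the number of $z \in L_n$ with $\|z\| \leq r$, where
\[
r^2 = \frac{2}{t}\left(n + \frac{t^2-1}{24}\right).
\]
By Lemma~\ref{lem:round}, for $r>R$ the number $t^{3/2} C_t(n)$ lies between the volumes of the balls in $H$ of radii $r-R$ and $r+R$. Both volumes are $\pi^{(t-1)/2} r^{t-1}/\Gamma(\frac{t+1}{2}) + O(r^{t-2})$, which proves the theorem. The corollary follows because $c_t(n) = C_t(n) - C_t(n-t)$, and the two main terms differ by $O(n^{(t-3)/2})$.
\end{proof}

\section{The limit law for core sizes}
\label{sec:distrib}

For real $x$, let $A(x)$ be the number of $t$-tuples of partitions of total size $\lfloor x/t \rfloor$. It vanishes for $x<0$, and it is nondecreasing for the same reason as $p$. By Proposition~\ref{prop:division}, the core indexed by $z \in L_n$ is the core of exactly $A(n - Q(z))$ partitions of $n$. Only the ratios of these numbers matter, so we set
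\[
f_n(y) = \frac{A(n - y\sqrt{n})}{A(n)}, \qquad y \geq 0.
\]
The function $f_n$ is nonincreasing and $f_n(0) = 1$.

Logarithmic differentiation of $\sum_{m \geq 0} A(tm) T^m = \prod_{h \geq 1} (1-T^h)^{-t}$ gives
\[
\lfloor x/t \rfloor\, A(x) = t \sum_{j,h \geq 1} h\, A(x - tjh), \qquad x \in \R.
\]
With $x = n - y\sqrt{n}$ and $\delta = t/\sqrt{n}$, this becomes
\begin{equation}
\label{eq:rec}
\frac{t}{n} \left\lfloor \frac{n - y\sqrt{n}}{t} \right\rfloor f_n(y)
= \delta^2 \sum_{j,h \geq 1} h\, f_n(y + jh\delta).
\end{equation}
The coefficient of $f_n(y)$ on the left is at most $1$, and tends to $1$ for fixed $y$. From now on we assume $n \geq t^2$, so that $\delta \leq 1$.

\begin{lem}
\label{lem:decay}
For all $y \geq 0$, we have $f_n(y) \leq 2e^{-y/5}$.
\end{lem}

\begin{proof}
Let $K = \lceil 2/\delta \rceil$, so that $2 \leq K\delta \leq 3$. Keeping only the terms of \eqref{eq:rec} with $j=1$ and $h \leq K$, we get
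\[
f_n(y) \geq \tfrac12 \delta^2 K^2 f_n(y+3) \geq 2 f_n(y+3).
\]
Hence $f_n(y) \leq 2^{-\lfloor y/3 \rfloor} \leq 2e^{-y/5}$.
\end{proof}

\begin{lem}
\label{lem:ratio}
If $y_n \to y > 0$, then $f_n(y_n) \to e^{-\beta y}$.
\end{lem}

\begin{proof}
The $f_n$ are monotone with values in $[0,1]$. By Helly's selection theorem, every subsequence has a further subsequence converging pointwise on $[0,\infty)$ to a nonincreasing function $f$. Along it, $f_n(y_n) \to f(y)$ whenever $y_n \to y>0$ and $f$ is continuous at $y$, since $f_n(y_n)$ is eventually between $f_n(y+\epsilon)$ and $f_n(y-\epsilon)$. So it suffices to show that every such limit is $f(y) = e^{-\beta y}$.

Fix $y \geq 0$ and write $u_n = \delta \lceil u/\delta \rceil$. The right side of \eqref{eq:rec} equals
\[
\sum_{j \geq 1} \int_0^\infty u_n\, f_n(y + j u_n)\, du .
\]
Along our subsequence, the integrand tends to $u f(y+ju)$ for all but countably many $u$. By Lemma~\ref{lem:decay}, it is at most
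\[
2u_n e^{-ju_n/5} \leq \frac{20}{j}\, e^{-ju_n/10} \leq \frac{20}{j}\, e^{-ju/10}.
\]
The last function has integral $200/j^2$, which is summable in $j$. Dominated convergence and $\sum_j j^{-2} = \beta^2$ now give
\[
f(y) = \sum_{j \geq 1} \int_0^\infty u f(y+ju)\, du
= \beta^2 \int_y^\infty (s-y) f(s)\, ds .
\]
Since $0 \leq f(s) \leq 2e^{-s/5}$, this equation shows that $f$ is continuous on $[0,\infty)$, and then that $f'' = \beta^2 f$. The only bounded solution with $f(0)=1$ is $e^{-\beta y}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
The core indexed by $z \in L_n$ occurs with probability proportional to $f_n(Q(z)/\sqrt{n})$. For $x \in H$, put
\[
y_n(x) = \frac{Q(z_n(n^{1/4}x))}{\sqrt{n}} \geq 0.
\]
Apply Lemma~\ref{lem:round} and rescale by $n^{1/4}$. The constant factors cancel, leaving
\[
\E\, \varphi\left(\frac{Y_n}{\sqrt{n}}\right)
= \frac{\int_H \varphi(y_n(x))\, f_n(y_n(x))\, dx}{\int_H f_n(y_n(x))\, dx}.
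\]
The point $n^{-1/4} z_n(n^{1/4}x)$ is within $Rn^{-1/4}$ of $x$. Hence $y_n(x) \to t\|x\|^2/2$, and $y_n(x) \geq \|x\|^2/2 - C$ with $C = R^2 + (t^2-1)/24$. By Lemma~\ref{lem:decay}, $\varphi(y) f_n(y) = O(e^{-y/10})$ uniformly in $n$. Both integrands are therefore dominated by a constant multiple of $e^{-\|x\|^2/20}$, and Lemma~\ref{lem:ratio} gives
\[
\lim_{n \to \infty} \E\, \varphi\left(\frac{Y_n}{\sqrt{n}}\right)
= \frac{\int_H \varphi(t\|x\|^2/2)\, e^{-\beta t\|x\|^2/2}\, dx}{\int_H e^{-\beta t\|x\|^2/2}\, dx}
= \frac{\int_0^\infty \varphi(y)\, y^{\alpha-1} e^{-\beta y}\, dy}{\int_0^\infty y^{\alpha-1} e^{-\beta y}\, dy}.
\]
The last step uses polar coordinates in $H$, which has dimension $2\alpha$. The denominator is $\Gamma(\alpha)/\beta^\alpha$.
\end{proof}

\section{Hook lengths of random cells}
\label{sec:hooks}

This section uses only Sections~\ref{sec:basics} and~\ref{sec:abacus}. The idea is that $\Prob(X_n = h)$ can increase only slowly with $h$. No residue class can then be much more likely than the one before it, and the classes form a cycle.

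\subsection{Two facts about hook lengths}

Let $N_h(n)$ be the number of pairs $(\lambda, c)$, where $\lambda \vdash n$ and $c$ is a cell of $\lambda$ with $h_c = h$. The following proof, which compares removable with addable hooks, follows the idea of Bessenrodt.

\begin{lem}[\cite{Be,BM}]
\label{lem:count}
For all $h \geq 1$, we have $N_h(n) = h \sum_{j \geq 1} p(n - jh)$.
\end{lem}

\begin{proof}
For any abacus $w$, the sum $\sum_s (w_s - w_{s+h})$ telescopes to $h$. So the positions $s$ with $(w_s, w_{s+h}) = (1,0)$ outnumber those with $(w_s, w_{s+h}) = (0,1)$ by exactly $h$.

By Proposition~\ref{prop:hooks}, $N_h(n)$ counts partitions of $n$ with a marked position of type $(0,1)$. By \eqref{eq:charge-size}, swapping $w_s$ and $w_{s+h}$ is a bijection from these to the partitions of $n-h$ with a marked position of type $(1,0)$. Therefore
\[
N_h(n) = N_h(n-h) + h\, p(n-h).
\]
Iterate this, using $N_h(m) = 0$ for $m<0$.
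\end{proof}

\begin{example}
The five partitions of $4$ have $20$ cells in all. For $h = 1,2,3,4$, the numbers $N_h(4)$ are $7,6,3,4$, which are not monotone. The numbers $N_h(4)/h$ are $7,3,1,1$.
\end{example}

\begin{lem}
\label{lem:reciprocal}
Every partition $\lambda$ of $n \geq 1$ satisfies
\[
\sum_{c \in \lambda} \frac{1}{h_c} \leq 2\sqrt{n}\,(1 + \log n).
\]
\end{lem}

\begin{proof}
A cell $(i,j)$ of $\lambda$ has $ij \leq n$, so it lies in one of the first $\lfloor \sqrt{n} \rfloor$ rows or one of the first $\lfloor \sqrt{n} \rfloor$ columns. The hook lengths in one row or column are distinct, so their reciprocals sum to at most $1 + \frac12 + \dots + \frac1n \leq 1 + \log n$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hook}]
Let $P_h = \Prob(X_n = h)$, so that $P_0 = 0$. By Lemma~\ref{lem:count}, for $h \geq 1$,
\[
\frac{P_h}{h} = \frac{1}{n\,p(n)} \sum_{j \geq 1} p(n - jh).
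\]
This is nonincreasing in $h$, because $p$ is nondecreasing. Hence $P_{h-1} \geq (h-1)P_h/h$, that is,
\begin{equation}
\label{eq:step}
P_h - P_{h-1} \leq \frac{P_h}{h} \qquad \text{for all } h \geq 1.
\end{equation}
For $i \in \Z/t\Z$, let $x_i = \Prob(X_n \equiv i \bmod t)$. Summing \eqref{eq:step} over the positive integers $h$ in the class $i$ gives
\[
x_i - x_{i-1} \leq \sum_{\substack{h \geq 1 \\ h \equiv i \bmod t}} \frac{P_h}{h}.
\]
Given two distinct classes $k$ and $i$, add these inequalities for the classes $k+1, k+2, \dots, i$, taken in cyclic order. No class occurs twice, so
\[
x_i - x_k \leq \sum_{h \geq 1} \frac{P_h}{h} = \E\left(\frac{1}{X_n}\right).
\]
The same holds with $i$ and $k$ exchanged. Since the average of the $x_k$ is $1/t$, we conclude that $|x_i - 1/t| \leq \E(1/X_n)$. Dividing the bound of Lemma~\ref{lem:reciprocal} by $n$ and averaging over $\lambda \vdash n$ gives $\E(1/X_n) \leq 2(1+\log n)/\sqrt{n}$.
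\end{proof}

\end{document}
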